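\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{{\it Remark}}

\newcommand{\nc}{\newcommand}
\nc{\C}{{\mathbb C}}
\nc{\R}{{\mathbb R}}
\nc{\HH}{{\mathbb H}}
\nc{\Z}{{\mathbb Z}}
\nc{\dd}{{\rm d}}
\nc{\xx}{{\bf x}}
\nc{\cm}{{\mathscr M}}
\nc{\cb}{{\mathscr B}}
\nc{\ch}{{\mathscr H}}
\nc{\dv}{\mathop{\rm div}\nolimits}
\nc{\grad}{\mathop{\rm grad}\nolimits}
\nc{\re}{\mathop{\rm Re}\nolimits}
\nc{\im}{\mathop{\rm Im}\nolimits}
\nc{\tr}{\mathop{\rm tr}\nolimits}
\nc{\pf}{\noindent{\it Proof.} }
\nc{\epf}{$\Diamond$\vspace{0.1in}}

\begin{document}

\title{Twistor sections and the basic instanton moduli space on the
multi-Taub--NUT space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
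A short proof is given of the theorem of Etesi and Szab\'o which describes
the moduli space of unit energy SU$(2)$ anti-instantons with trivial holonomy
over the multi-Taub--NUT space as a singular disk-fibration over $\R^3$.
The twistor space and its sheaf cohomology are replaced by one first order
equation on the four-manifold itself.

We also show that conformal rescaling yields the whole moduli space and not
merely a component of it, as those authors conjectured.

One point of the original statement has to be corrected. The solutions at the
centers of the disks are limits of rapidly decaying solutions, but they do
not decay rapidly themselves.
\end{abstract}

\centerline{AMS Classification: Primary: 53C07; Secondary: 53C26, 58D27}
\vspace{0.3cm}
\centerline{Keywords: {\it Multi-Taub--NUT space; Instantons;
Green functions; Twistor equation}}

\section{Introduction}
\label{one}

Our purpose is to determine the basic anti-instanton moduli space of the
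multi-Taub--NUT geometry by a direct argument in four dimensions.

The multi-Taub--NUT spaces $(M_V,g_V)$ of Gibbons and Hawking \cite{gh} are
complete, asymptotically locally flat (ALF) hyper-K\"ahler four-manifolds.
They carry an isometric circle action with quotient $\R^3$, whose fixed points
are called NUTs. Over their asymptotically locally Euclidean relatives,
instantons were classified by Kronheimer and Nakajima \cite{kn}. The ALF
counterpart of that theory is Cherkis' bow construction \cite{che}, but its
analytic foundations \cite{cls} assume generic holonomy at infinity.
Solutions with trivial holonomy come instead from positive harmonic
functions, through the conformal rescaling method \cite{jnr,ahs}. Etesi and
Hausel \cite{eh} treated the circle invariant functions and found the
reducible solutions among those obtained.

Etesi and Szab\'o \cite{es} used the functions $\lambda^{-1}+G_y$, where $G_y$
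is the Green function with pole $y\in M_V$ and $0<\lambda\leq+\infty$. Their
main result \cite[Theorem 4.2]{es} says that these give a component of the
unit energy moduli space, homeomorphic to $M_V\times(0,+\infty]$ with the
circle orbits at $\lambda=+\infty$ collapsed. The hard point is this
collapse. It is proved there by building and compactifying the twistor space,
computing Ext groups and comparing gluing matrices of holomorphic bundles.
The proof also uses the dimension theorem of Etesi and Jardim \cite{ej} and
Freedman's classification. We know of no other proof. The one below needs
none of these tools, nor an index theorem, nor a formula for $G_y$.

The text runs as follows. In Sect. \ref{two} we recall that a connection
comes from conformal rescaling precisely when it has a section whose
covariant derivative is quaternion linear. We call this a {\it twistor
section}. The notion is classical: such sections correspond to real
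holomorphic sections of the once twisted Atiyah--Ward bundle \cite{aw,har},
and a change of section is the residual gauge freedom of \cite{jnr}.
For a quaternionic form of the ansatz see also \cite{lan}.
Sect. \ref{three} collects the facts we need about $M_V$.

Sect. \ref{four} contains the main theorem (Theorem \ref{main} here). The
collapse of the orbits follows from the closedness of one real $1$-form,
which provides a second twistor section. The resulting gauge transformation
generalizes the one by which Rossi \cite{ros} obtained the BPS monopole from
a chain of instantons over the flat $\R^3\times S^1$. A Liouville argument
then excludes all other gauge equivalences and locates the reducible points.
The moduli space turns out to be $(M_V\times\C)/S^1$, from which its
topology can be read off.

In Sect. \ref{five} we prove that the construction misses no solution, as
conjectured in \cite{es}. We borrow from the ADHM theory \cite{cg,kn} the
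idea that derivatives of bounded harmonic sections are Dirac zero modes.
At unit energy these modes span at most a real line, and this forces the
twistor equation.

Our statement differs from that of \cite{es} in one respect. It is claimed
there that the solutions with $\lambda=+\infty$ decay rapidly. This is false:
their curvature is of order $r^{-2}$ (Lemma \ref{slow} here). The
``extended'' moduli space of \cite{es}, which contains them, must therefore
be understood as the {\it closure} of the space of rapidly decaying
solutions. For this space we prove every conclusion of
\cite[Theorem 4.2]{es}.

\section{Instantons from twistor sections}
\label{two}

In this section $(M,g)$ is a connected hyper-K\"ahler four-manifold, oriented
by its complex structures. Thus $TM$ is a right $\HH$-line bundle with
parallel multiplication. We view an SU$(2)$ bundle $E$ as a right $\HH$-line
bundle too, with $\langle vp,wq\rangle=\bar p\langle v,w\rangle q$.
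The letters $e,e'$ run over $1,{\bf i},{\bf j},{\bf k}$, and $X$ is a unit
tangent vector, so that the $Xe$ form an orthonormal frame. For $p\in\HH$,
\begin{equation}
\sum_e epe=-2\bar p,\qquad\sum_e\bar epe=4\re p.
\label{quat}
\end{equation}
We write $\dv\eta:=\sum_e(\nabla_{Xe}\eta)(Xe)$ and $\triangle:=\dv\nabla$.
For $e\neq1$ let $\Lambda_e\Omega:=\frac12\sum_{e'}\Omega(Xe',Xe'e)$ be the
contraction of a $2$-form $\Omega$ with the corresponding K\"ahler form. Then
$\Omega$ is anti-self-dual if and only if all $\Lambda_e\Omega$ vanish.

A $1$-form $\eta$ with values in $E$ or $\HH$ is called {\it linear} if
$\eta(Xq)=\eta(X)q$ for all $q\in\HH$. A linear $\HH$-valued form stays linear
when multiplied from the left. For any $\eta$ put
\[\widehat\eta(X):=\sum_e\eta(Xe)\bar e.\]
Then $\eta\mapsto\frac14\widehat\eta$ is the orthogonal projection onto the
linear forms. If $\alpha$ is a real $1$-form, $\widehat\alpha$ is the unique
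linear form with real part $\alpha$, and the vector dual to $\alpha$ is
$\alpha^\sharp=X\,\overline{\widehat\alpha(X)}$. From (\ref{quat}) and
$\Lambda_e\dd\eta=\sum_{e'}(\nabla_{Xe'}\eta)(Xe'e)$, where $\dd$ is covariant
on $E$-valued forms, we get
\begin{equation}
\eta=\frac14\sum_e\widehat{\eta\bar e}\:e,\qquad
\dv\widehat\eta=\dv\eta-\sum_{e\neq1}(\Lambda_e\dd\eta)e .
\label{general}
\end{equation}
In particular a real form $\alpha$ has $\dd^+\alpha=0$ if and only if
$\dv\widehat\alpha$ is real. In the same way, for linear $\eta$ and real
$\alpha,\gamma$,
\begin{equation}
\begin{gathered}
\Lambda_e\dd\eta=(\dv\eta)e,\qquad
\sum_e\eta(Xe)\widehat\alpha(Xe)=-2\eta(\alpha^\sharp),\\
\widehat\alpha(\gamma^\sharp)+\widehat\gamma(\alpha^\sharp)=2g(\alpha,\gamma).
\end{gathered}
\label{linear}
\end{equation}

\begin{definition}
A section $v$ of $E$ is a {\em twistor section} of the {\rm SU}$(2)$
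connection $A$ if $\nabla_Av$ is linear.
\end{definition}

\begin{lemma}
Let $v\not\equiv0$ be a twistor section of $A$ and put $f:=|v|^{-2}$.
\begin{itemize}
\item[{\rm (i)}] Away from the zeros of $v$ the connection is determined by
\begin{equation}
\nabla_Av=v\phi,\qquad\phi:=-\tfrac12\,\widehat{\dd\log f},
\label{ansatz}
\end{equation}
and it is anti-self-dual there if and only if $\triangle f=0$.
\item[{\rm (ii)}] If $A$ is anti-self-dual then $\triangle_Av=0$. At each zero
$y$ of $v$ the $\HH$-linear map $\nabla_Av:T_yM\rightarrow E_y$ is invertible,
and $\triangle f=-c\,\delta_y$ near $y$ with $c>0$.
\end{itemize}
\label{thooft}
\end{lemma}

\pf Write $\nabla_Av=v\phi$. The form $\phi$ is linear with real part
$\dd\log|v|$, which gives (\ref{ansatz}). By (\ref{general}) and
(\ref{linear}),
\[(\Lambda_eF_A)v=(\triangle_Av)e,\qquad
\triangle_Av=v\Big(\dv\phi+\sum_e\phi(Xe)^2\Big)=-\frac{\triangle f}{2f}\,v .\]
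This proves (i) and the first claim of (ii). In (ii) the function
$f:M\rightarrow(0,+\infty]$ is continuous, and harmonic where finite. So it is
superharmonic and hence locally integrable. If $v$ and $\nabla_Av$ both
vanished at $y$, then $f$ would be at least a positive multiple of
$d(\cdot,y)^{-4}$ near $y$, which is not integrable. Thus $\nabla_Av(y)$ is
non-zero and, being $\HH$-linear, invertible. So $y$ is an isolated zero, and
near it $-\triangle f$ is a non-zero positive measure supported at $y$. \epf

\noindent Conversely, for any positive function $f$, formula (\ref{ansatz})
with $v=f^{-1/2}$ defines an SU$(2)$ connection on the trivial bundle, with
potential $\im\phi$. This is the conformal rescaling ansatz.

We shall use three standard theorems of Uhlenbeck on anti-self-dual
connections (\cite{uhl}, \cite[Sect. 4.4]{dk}). First, such a connection with
$L^2$ curvature on a punctured ball extends smoothly, together with its
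bundle, over the puncture. Secondly, on a ball of small energy the curvature
is bounded at the center by a constant times its $L^2$ norm. Thirdly, a
sequence of bounded energy whose energy concentrates at no point has a
subsequence converging in $C^\infty_{loc}$ modulo gauge. We also recall that
a bounded solution of $\triangle_Aw=0$ on a punctured ball extends smoothly if
$A$ does. This applies in particular to parallel endomorphisms and to gauge
equivalences between smooth connections.

\section{The multi-Taub--NUT geometry}
\label{three}

We recall the construction from \cite{gh,leb}. Fix distinct points
$q_1,\dots,q_s$ of $\R^3=\im\HH$, with $s>0$. The simply connected manifold
$M_V$ has a circle action with generator $T$ and quotient map
$\xx:M_V\rightarrow\im\HH$. The action is free except at the NUTs
$p_j=\xx^{-1}(q_j)$, where it is modeled on scalar multiplication in $\C^2$.
Away from the NUTs,
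\[g_V=V|\dd\xx|^2+V^{-1}\theta^2,\qquad
V=1+\frac12\sum_{j=1}^s\frac1{|\xx-q_j|},\qquad
\theta(T)=1,\quad\dd\theta=*_3\dd V.\]
Let $\kappa:=V^{-1}\theta$ be the $1$-form dual to $T$. The hyper-K\"ahler
structure is the one for which the isometry
$\sqrt V(\kappa+\dd\xx):T_xM_V\rightarrow\HH$ is linear. Its K\"ahler forms
are $\theta\wedge\dd x^1-V\dd x^2\wedge\dd x^3$ and the cyclic permutations of
this. On invariant functions $\triangle=V^{-1}\triangle_{\R^3}$, and $T$ is a
Killing field. Therefore
\begin{equation}
\widehat\kappa=\kappa+\dd\xx,\qquad\dv\widehat\kappa=0 .
\label{kappa}
\end{equation}

The metric is complete, Ricci-flat and of bounded geometry. Put $r:=1+|\xx|$.
On the end, $r$ is comparable to the distance from a fixed point. The shell
$S_R:=\{R<r<2R\}$ has volume of order $R^3$. We fix cut-off functions $\chi_R$,
equal to $1$ for $r\leq R$ and to $0$ for $r\geq2R$, with $|\dd\chi_R|\leq C/R$.
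Near a point $y$ we write $\rho:=d(\cdot,y)$. Unlabeled norms are $L^2$ norms
over $M_V$.

By the Cheng--Yau estimate \cite{cy}, a positive harmonic function $h$ on a
ball of radius $R$ satisfies $|\dd h|\leq Ch/R$ at the center. In particular
bounded harmonic functions on $M_V$ are constant. Bochner's formula gives
\begin{equation}
\Vert\chi\nabla\dd h\Vert\leq2\,\Vert\,|\dd\chi|\,\dd h\Vert
\label{bochner}
\end{equation}
if $h$ is harmonic on the support of the cut-off function $\chi$.
Consequently, for $h$ harmonic on the end,
\begin{equation}
h=O(r^{-m})\quad\Longrightarrow\quad\dd h=O(r^{-m-1}),\quad
\Vert\nabla\dd h\Vert_{L^2(S_R)}=O(R^{-m-\frac12}).
\label{decay}
\end{equation}

The function $|\xx-q_j|^{-1}$ is positive, superharmonic and non-constant.
Hence every $y\in M_V$ is the pole of a minimal positive Green function $G_y$,
with $\triangle G_y=-\delta_y$ (see \cite{gri}). The function $G_y(x)$ is
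symmetric and smooth off the diagonal. Near the pole
$G_y=(4\pi^2\rho^2)^{-1}+O(\rho^{-1})$, and this expansion may be
differentiated twice. By the maximum principle $G_{p_j}$ is a multiple of
$|\xx-q_j|^{-1}$, and $C^{-1}r^{-1}\leq G_y\leq Cr^{-1}$ on the end, locally
uniformly in $y$.

\begin{lemma}
Let $\gamma$ be a smooth real $1$-form on $M_V\setminus\{y\}$ with
$\dd^+\gamma=0$. If $\gamma=O(\rho^{-2})$ near $y$ and
$\Vert\gamma\Vert_{L^2(S_R)}=o(R)$, then $\gamma$ is exact.
\label{exact}
\end{lemma}

\pf Small spheres around $y$ have area $O(\rho^3)$, so $\dd^+\gamma=0$ holds on
all of $M_V$ in the sense of distributions. The current $\Omega:=\dd\gamma$ is
closed and anti-self-dual, hence harmonic, hence smooth. Integration by parts
gives
\[\Vert\chi_R\Omega\Vert^2=-\int\chi_R^2\,\dd\gamma\wedge\Omega
\leq\frac CR\,\Vert\gamma\Vert_{L^2(S_R)}\Vert\chi_R\Omega\Vert .\]
Thus $\Omega=0$. Finally, $M_V\setminus\{y\}$ is simply connected. \epf

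\noindent Below, $B$ denotes any ball of a fixed radius smaller than the
injectivity radius.

\begin{lemma}
There is a constant $C$ such that for every {\rm SU}$(2)$ connection $A$,
every compactly supported section $w$, every $B$ and every
endomorphism-valued $1$-form $b$,
\[\Vert w\Vert_{L^4(B)}\leq C\Vert\nabla_Aw\Vert,\qquad
\Vert bw\Vert\leq C\Vert b\Vert_{L^2_1}\Vert\nabla_Aw\Vert .\]
\label{sobolev}
\end{lemma}

\pf By Kato's inequality we may take $w$ and $b$ to be real functions. Let $q$
be the image in $\R^3$ of the center of $B$. The field
$Y:=\grad\log|\xx-q|$ satisfies $\dv Y=|Y|^2=V^{-1}|\xx-q|^{-2}$. Integration
by parts, to which the singular orbit does not contribute, gives Hardy's
inequality $\Vert wY\Vert\leq2\Vert\dd w\Vert$. Since $\int_B|Y|^{-2}$ is bounded
independently of $B$, we get $\int_B|w|\leq C\Vert\dd w\Vert$. The
Poincar\'e--Sobolev inequality on $B$ now gives the first claim. For the second,
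use $\Vert bw\Vert_{L^2(B)}\leq C\Vert b\Vert_{L^2_1(B)}\Vert w\Vert_{L^4(B)}$
and sum the squares over a cover of bounded multiplicity. \epf

\noindent An {\it anti-instanton} is a smooth anti-self-dual SU$(2)$ connection
whose energy $\frac1{8\pi^2}\int\tr F_A\wedge F_A$ is finite. Every SU$(2)$
bundle over $M_V$ is trivial, so it can be identified with the positive spinor
bundle used in \cite{es}. A unit section $w_0$ over the end is a gauge there,
with potential $a$ given by $\nabla_Aw_0=w_0a$.

\begin{definition}
An anti-instanton $A$ is {\em admissible} (with respect to the trivial flat
connection $\Theta$) if
\begin{itemize}
\item[{\rm (i)}] in some gauge over the end, $a\in L^2_1$
{\em (weak holonomy condition)};
\item[{\rm (ii)}] $\sqrt R\,\Vert F_A\Vert_{L^2(r>R)}\rightarrow0$ as
$R\rightarrow\infty$ {\em (rapid decay)}.
\end{itemize}
\label{admissible}
\end{definition}

\begin{remark}\rm In \cite[Definition 2.1]{es} the norm in (i) is required to
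be bounded by a multiple of the $L^2$ norm of $F_A$ in every gauge. No
connection can satisfy this literally. We keep its finiteness in one gauge,
which is what is checked in \cite[Lemma 4.2]{es}. The relaxation makes our
completeness theorem stronger. All norms refer to $g_V$, whereas \cite{ej}
uses a conformally rescaled metric.
\end{remark}

\noindent Suppose that $\nabla a$ and $a/r$ are in $L^2$, and $a$ is in $L^4$,
on the end. This follows from (i), but is weaker. Replacing $a$ by $\chi_Ra$
then changes $\int\tr F_A\wedge F_A$ by $o(1)$. By Chern--Weil theory,
\begin{equation}
\mbox{the energy of $A$ equals the relative Chern number $c_2(E,w_0)$.}
\label{energy}
\end{equation}
Up to a universal sign, this is the algebraic number of zeros of any extension
of $w_0$ over $M_V$. As an element of $H^4_c(M_V;\Z)\cong\Z$ it classifies
the pairs $(E,w_0)$.

\section{The moduli space with trivial holonomy}
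\label{four}

We begin with the construction of the solutions.

\begin{lemma}
Let $f=t+\sum_{j=1}^kc_jG_{y_j}\not\equiv0$, with $t\geq0$, $c_j>0$ and
distinct poles. Then (\ref{ansatz}) defines an anti-instanton $A_f$ of energy
$k$ on $M_V$, with a smooth twistor section $v$ such that $|v|^{-2}=f$.
If $t>0$ then $A_f$ is admissible.

Conversely, let an anti-self-dual connection have a twistor section $v$ such
that $f:=|v|^{-2}$ tends to a finite limit $t$ at infinity. Then $f$ has the
above form and the connection is gauge equivalent to $A_f$.
\label{existence}
\end{lemma}

\pf By Lemma \ref{thooft} the connection is anti-self-dual away from the
poles. Take normal coordinates $z\in\HH$ at a pole, adapted to the
quaternionic structure. The expansion of the Green function gives
$\phi=z^{-1}\dd z+O(1)$, and the derivative of the error is $O(|z|^{-1})$.
As $z^{-1}\dd z$ is flat, the curvature $\dd\phi+\phi\wedge\phi$ is
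$O(|z|^{-1})$, hence square integrable. So the connection extends over the
pole, and the bounded harmonic section $v$ extends with it.

On the end use the gauge $w_0=v/|v|$, in which $a=\im\phi$. By (\ref{decay}),
\[a=O(r^{-m}),\qquad\Vert\nabla a\Vert_{L^2(S_R)}=O(R^{\frac12-m}),\]
where $m=2$ if $t>0$ and $m=1$ if $t=0$. The first case gives admissibility.
In both cases (\ref{energy}) applies. The $k$ zeros of $v$ are non-degenerate
and have the same sign by Lemma \ref{thooft}(ii), so the energy is $k$.

For the converse, Lemma \ref{thooft}(ii) shows that $v$ has finitely many
zeros $y_j$, and that $f-t-\sum c_jG_{y_j}$ is harmonic on $M_V$ for suitable
$c_j>0$. This function tends to zero, so it vanishes. Now apply
Lemma \ref{thooft}(i). \epf

\noindent For $y\in M_V$ and $\lambda\in(0,+\infty]$ let $A_{y,\lambda}$ be the
unit energy anti-instanton given by $f=\lambda^{-1}+G_y$. Its twistor section
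$v$ vanishes only at $y$. It is bounded if $\lambda<+\infty$, and grows like
$r^{1/2}$ if $\lambda=+\infty$.

The next lemma replaces the twistor space calculations of \cite[Sect. 5]{es}.

\begin{lemma}
If $y$ and $y'$ lie on the same circle orbit, then $A_{y,+\infty}$ and
$A_{y',+\infty}$ are gauge equivalent. If $y$ is a NUT, then $A_{y,+\infty}$
is reducible.
\label{collapse}
\end{lemma}

\pf Translate $\R^3$ so that $\xx(y)=0$, and write $G:=G_y$. Define a real
$1$-form on $M_V\setminus\{y\}$ by
\[\beta:=\re(\xx\,\widehat{\dd G})+G\kappa,\qquad\mbox{that is,}\qquad
\widehat\beta=\xx\,\widehat{\dd G}+G\,\widehat\kappa .\]
By (\ref{general}), (\ref{linear}) and (\ref{kappa}),
\[\dv\widehat\beta=\xx\triangle G-2\widehat\kappa(\grad G)-\widehat{\dd G}(T)
+\widehat\kappa(\grad G)=-2\,\dd G(T).\]
This is real, so $\dd^+\beta=0$. We have $\beta=O(r^{-1})$ at infinity, and
$\beta=O(\rho^{-2})$ at $y$ because $\xx(y)=0$. By Lemma \ref{exact},
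$\beta=\dd H$ for a real function $H$. We claim that
\begin{equation}
v':=v\,(H+G\xx)
\label{second}
\end{equation}
is a second twistor section of $A_{y,+\infty}$. Indeed, by (\ref{ansatz}),
\[v^{-1}\nabla v'=H\phi+\beta+G\,\dd\xx+
\big(\dd G-\tfrac12\widehat{\dd G}\big)\xx .\]
The bracket is the conjugate of $\frac12\widehat{\dd G}$ and $\bar\xx=-\xx$, so
the last term equals $\frac12\xx\,\widehat{\dd G}-\re(\xx\,\widehat{\dd G})$.
Therefore
$v^{-1}\nabla v'=H\phi+G\widehat\kappa+\frac12\xx\,\widehat{\dd G}$, which is
linear. Moreover
\begin{equation}
|v'|^2=H^2/G+G|\xx|^2 .
\label{norm}
\end{equation}
Since $H=O(\rho^{-1})$, the section $v'$ is bounded near $y$ and extends
smoothly.

Let $y'\neq y$ lie on the orbit $\{\xx=0\}$, and choose the constant in $H$ so
that $H(y')=0$. On this orbit $\dd H(T)=G|T|^2>0$, so $H$ is strictly monotone
on the orbit with $y$ removed. Also $v'(y)\neq0$, because $G|\xx|^2$ has a
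positive limit as we approach $y$ perpendicularly to the orbit. By
(\ref{norm}), $y'$ is the only zero of $v'$, and $|v'|^{-2}=O(r^{-1})$.
Lemma \ref{existence} shows that $|v'|^{-2}$ is a multiple of $G_{y'}$, and
that $A_{y,+\infty}$ is equivalent to $A_{y',+\infty}$.

If $y$ is a NUT we may rescale $G$ to $|\xx|^{-1}$. Then
$\widehat{\dd G}=|\xx|^{-3}\xx\,\widehat\kappa$, as both sides are linear with
the same real part. So $\beta=0$ and we can take $v'=v\,\xx/|\xx|$. Now $v$
and $v'$ have the same length, so both satisfy (\ref{ansatz}) with the same
$\phi$. The $\HH$-linear endomorphism sending $v$ to $v'$ is therefore
parallel. It is skew because $\xx$ is imaginary, so it reduces the connection
to U$(1)$. \epf

\begin{lemma}
There are no gauge equivalences between different $A_{y,\lambda}$, and no
reducible $A_{y,\lambda}$, other than those of Lemma \ref{collapse}.
\label{unique}
\end{lemma}

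\pf Let $v$ be the twistor section of $A_{y,\lambda}$, and let $v'=O(r^{1/2})$
be any twistor section of the same connection. We claim that either
$v'\in\R v$ or
\begin{equation}
\mu:=\im\langle v,v'\rangle=c\,(\xx-\xx(y))\qquad
\mbox{with a real constant $c\neq0$.}
\label{moment}
\end{equation}
The form $\eta:=\langle v,\nabla v'\rangle-\langle v',\nabla v\rangle$ is linear
and $\dd\mu=\im\eta$. Both sections are harmonic, and by (\ref{quat}) the sum
$\sum_e\langle\nabla_{Xe}v,\nabla_{Xe}v'\rangle$ is real. Hence $\dv\eta=0$, and
$\mu$ is harmonic. As $\mu=O(r)$, its gradient is bounded. So $\dd\mu(T)$ is a
bounded harmonic function. It vanishes at the NUTs and hence everywhere. Thus
$\eta(T)$ is real, and away from the NUTs $\eta=c\,\widehat\kappa$ with a real
function $c$. Then $\dd\mu=c\,\dd\xx$, so $\dd c\wedge\dd x^i=0$ for $i=1,2,3$,
and $c$ is constant. Since $\mu(y)=0$, we obtain (\ref{moment}) unless $\mu=0$.
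In that case $v'=vh$ with $h$ real. Then $\dd h$ is both real and linear, so
it is zero. The claim follows.

Suppose that $A_{y',\lambda'}$ is equivalent to $A_{y,\lambda}$, and let $v'$ be
its twistor section, transported by the equivalence. If $v'\in\R v$, then
$\lambda'^{-1}+G_{y'}$ is proportional to $\lambda^{-1}+G_y$, so
$(y',\lambda')=(y,\lambda)$. Otherwise (\ref{moment}) shows that $|v||v'|$
grows linearly, so $\lambda=\lambda'=+\infty$. Evaluating (\ref{moment}) at
$y'$ gives $\xx(y')=\xx(y)$.

Suppose that $A_{y,\lambda}$ has a parallel skew $\HH$-linear endomorphism
$J\neq0$, and take $v'=Jv\notin\R v$. Then (\ref{moment}) gives
$|\xx-\xx(y)|\leq C|v|^2$. At infinity this forces $\lambda=+\infty$. At $y$ it
forces $\dd\xx=0$, so $y$ is a NUT. \epf

\noindent We now justify the correction announced in the Introduction.

\begin{lemma}
No $A_{y,+\infty}$ decays rapidly.
\label{slow}
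\end{lemma}

\pf First let $y=p$ be a NUT, placed at $\xx=0$. As in the proof of
Lemma \ref{collapse}, $\phi=\frac12\xx^{-1}\widehat\kappa$. The curvature is
\[\dd\phi+\phi\wedge\phi=\tfrac14\,\xx^{-1}(\kappa-\dd\xx)\wedge
\xx^{-1}(\kappa+\dd\xx)+\tfrac12\,\xx^{-1}\dd\kappa .\]
The second term is $O(r^{-3})$. On the pair $(T,\,T\xx/|\xx|)$ the first has
absolute value $\frac12V^{-2}|\xx|^{-2}$. Hence
$\Vert F\Vert_{L^2(S_R)}\geq cR^{-1/2}$ with $c>0$ for large $R$.

For general $y$, apply the Cheng--Yau estimate to the pole variable along a
path from $p$ to $y$. This gives $G_y-G_p=O(r^{-2})$. By (\ref{decay}) the two
curvatures then differ by $O(R^{-3/2})$ in $L^2(S_R)$, so the lower bound
persists. \epf

\noindent Let $\cb$ be the set of gauge equivalence classes of all unit energy
anti-instantons, with the usual topology of $C^\infty_{loc}$ convergence
modulo gauge. It is Hausdorff and first countable. The admissible classes
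form the unframed moduli space. We denote its closure in $\cb$ by
$\widehat\cm(1,\Theta)$.

\begin{theorem}
Let $(M_V,g_V)$ be a multi-Taub--NUT space with NUTs $p_1,\dots,p_s$, oriented
by its complex structures. The map $(y,\lambda)\mapsto[A_{y,\lambda}]$ induces a
homeomorphism
\[\big(M_V\times(0,+\infty]\big)/\sim\;\;\cong\;\widehat\cm(1,\Theta),\]
where $\sim$ collapses each circle orbit in $M_V\times\{+\infty\}$ to a point.
The admissible classes are exactly those with $\lambda<+\infty$. Moreover:
\begin{itemize}
\item[{\rm (i)}] There is a singular fibration
$\Phi:\widehat\cm(1,\Theta)\rightarrow\R^3$. Its generic fiber is an open
$2$-ball, and it has $s$ singular fibers, each homeomorphic to $(0,+\infty]$.
\item[{\rm (ii)}] The reducible points are the $s$ images of the points
$(p_j,+\infty)$. Each has a neighborhood which is a cone over $\C P^2$
(or $\overline{\C P}^2$, according to the orientation).
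\item[{\rm (iii)}] The space $\widehat\cm(1,\Theta)$ is contractible. Away from
the reducible points it is an orientable five-manifold.
\end{itemize}
\label{main}
\end{theorem}

\pf Put $t:=\lambda^{-1}$ and define $\Psi:M_V\times[0,+\infty)\rightarrow\cb$
by $\Psi(y,t):=[A_{y,\lambda}]$. By Lemmata \ref{collapse} and \ref{unique},
the fibers of $\Psi$ are the classes of $\sim$ and the reducible points are as
stated. By Lemma \ref{existence} the points with $t>0$ are admissible. In
Sect. \ref{five} we show, independently of the present theorem, that there are
no other admissible classes.

The map $\Psi$ is continuous. Indeed, if $(y_n,t_n)\rightarrow(y,t)$, the
potentials converge in $C^\infty_{loc}$ on $M_V\setminus\{y\}$. The limit already
has the full energy $1$ there, so no energy concentrates at $y$. By
Uhlenbeck's compactness theorem every subsequence has a further subsequence
converging in $\cb$, and the limit must be $\Psi(y,t)$.

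The map $\Psi$ is also closed. Let $(y_n,t_n)$ leave every compact set. After
passing to a subsequence, either $y_n\rightarrow\infty$, or $y_n$ converges and
$t_n\rightarrow+\infty$. In both cases $\dd\log(t_n+G_{y_n})\rightarrow0$ in
$C^\infty_{loc}$ away from at most one point; in the first case this follows
from the Cheng--Yau estimate and elliptic regularity. Any limit of
$\Psi(y_n,t_n)$ would thus be flat, so there is no limit in $\cb$.

Hence $\Psi$ induces a homeomorphism of the quotient onto a closed subset of
$\cb$. The admissible classes are dense in this subset, so it is
$\widehat\cm(1,\Theta)$.

Finally, let $S^1$ act diagonally on $M_V\times\C$, by scalar multiplication on
the second factor. The map $(y,t)\mapsto[y,t]$ to the quotient is a proper
surjection whose fibers are the classes of $\sim$. Therefore
\[\widehat\cm(1,\Theta)\cong(M_V\times\C)/S^1 .\]
The map $\Phi[y,\zeta]:=\xx(y)$ is a complex line bundle over
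$\R^3\setminus\{q_1,\dots,q_s\}$ and has fiber $\C/S^1\cong[0,+\infty)$ over each
$q_j$. This is (i). Near $(p_j,0)$ the quotient is $\C^3/S^1$, the cone over
$\C P^2$, which gives (ii). Elsewhere the action is free, so the quotient is an
orientable five-manifold. Scaling $\zeta$ to $0$ deformation retracts the whole
space onto $M_V/S^1=\R^3$. This gives (iii). \epf

\section{Completeness of the construction}
\label{five}

It remains to find a twistor section for an arbitrary admissible
anti-instanton of unit energy. Let $S$ be the bundle of linear $E$-valued
$1$-forms, which has real rank four. The operator
\[D_A:C^\infty(E)\longrightarrow C^\infty(S),\qquad
D_Aw:=\tfrac14\,\widehat{\nabla_Aw}\]
is the real form of the twisted Dirac operator, and $D_A^*=-\dv$. If $A$ is
anti-self-dual, (\ref{general}) gives
\begin{equation}
D_A^*D_A=-\tfrac14\triangle_A .
\label{weitzenbock}
\end{equation}
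Let $K_A$ be the real vector space of $L^2$ solutions of $D_A^*\psi=0$. They are
smooth by ellipticity. We first bound $K_A$ for one known solution.

\begin{lemma}
If $A=A_{y,1}$ then $\dim K_A\leq1$.
\label{model}
\end{lemma}

\pf Let $f=1+G_y$ and $\psi\in K_A$. Away from $y$ write
$\psi=vf\,\widehat\gamma$ with a real $1$-form $\gamma$. Then
$|\psi|=2f^{1/2}|\gamma|$, so $\gamma\in L^2$ and $\gamma=O(\rho)$ near $y$. By
(\ref{ansatz}) and (\ref{linear}),
\[0=v^{-1}\dv\psi=\widehat{\dd f}(\gamma^\sharp)+\widehat\gamma(\grad f)
+f\dv\widehat\gamma=2g_V(\dd f,\gamma)+f\dv\widehat\gamma .\]
The imaginary part says $\dd^+\gamma=0$. By Lemma \ref{exact}, $\gamma=\dd u$,
and we can arrange $u=O(\rho^2)$ near $y$. The real part says
$\triangle(fu)=0$. Being bounded near $y$, the function $h:=fu$ is harmonic on
all of $M_V$.

Integrate $\dd u\in L^2$ along the horizontal lifts of the rays of $\R^3$. By the
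Cauchy--Schwarz inequality and $\int^\infty r^{-2}\dd r<\infty$, the means of
$u^2$ over the level sets of $r$ stay bounded. Since $\dd f=O(r^{-2})$, it
follows that $\dd h=f\,\dd u+u\,\dd f\in L^2$. Now (\ref{bochner}) with
$\chi=\chi_R$ shows that $\dd h$ is parallel, hence zero. So $\gamma$ is a
constant multiple of $\dd(1/f)$. \epf

\begin{theorem}
Every unit energy anti-instanton $A$ satisfying the weak holonomy condition of
Definition \ref{admissible} is gauge equivalent to some $A_{y,\lambda}$ with
$\lambda<+\infty$.
\label{complete}
\end{theorem}

\pf We first show that $\dim K_A\leq1$. Let $w_0$ be the given gauge over the
end, and let $A_0$ be the connection of Lemma \ref{model} with its gauge
$v/|v|$. By (\ref{energy}) both have relative Chern number $1$. So we can
identify the two bundles in such a way that the gauges agree near infinity.
Then $b:=A-A_0$ is smooth and lies in $L^2_1$.

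By Lemma \ref{sobolev} the norms $\Vert\nabla_Aw\Vert$ and
$\Vert\nabla_{A_0}w\Vert$ on compactly supported sections are equivalent. Let
$\ch\subset L^2_{1,loc}$ be the common completion. By (\ref{weitzenbock}),
$\Vert D_Aw\Vert=\frac12\Vert\nabla_Aw\Vert$, and likewise for $A_0$. So both
operators $\ch\rightarrow L^2(S)$ are injective with closed range, and their
cokernels are $K_A$ and $K_{A_0}$. Multiplication by $b$ is compact from $\ch$
to $L^2$: for $\chi_Rb$ this is Rellich's theorem, and the remainder has small
norm by Lemma \ref{sobolev}. Thus $D_A$ is a compact perturbation of the
Fredholm operator $D_{A_0}$. The indices agree, so
$\dim K_A=\dim K_{A_0}\leq1$.

Next we construct a harmonic section. Extend $w_0$ smoothly over $M_V$; then
$\nabla_Aw_0\in L^2$. Minimizing $\Vert\nabla_A(w_0+w)\Vert$ over $w\in\ch$ gives
a smooth section $u=w_0+w$ with $\triangle_Au=0$ and $\nabla_Au\in L^2$. We claim
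that $|u|\rightarrow1$ at infinity. The curvature $F_A$ is bounded, by finite
energy and Uhlenbeck's estimate. Bochner's formula gives
$\triangle|\nabla_Au|\geq-C|F_A||\nabla_Au|$, so $\nabla_Au\rightarrow0$ at
infinity by the mean value inequality. Also $\Vert w\Vert_{L^4(B)}\rightarrow0$
as $B$ goes to infinity, by Lemma \ref{sobolev} and the density of compactly
supported sections in $\ch$. The claim follows.

The four sections $u\bar e$ are all harmonic. By (\ref{weitzenbock}) the four
forms $D_A(u\bar e)$ lie in $K_A$, so they are real multiples of a single linear
form $\psi$. By (\ref{general}),
\[\nabla_Au=\sum_eD_A(u\bar e)\,e=\psi\,p\]
with a {\it constant} $p\in\HH$. If $p$ were zero, $u$ would be a non-zero
parallel section and $A$ would be flat. So we can put $v:=up^{-1}$. Then
$\nabla_Av=\psi$ is linear, and $|v|^{-2}\rightarrow|p|^2>0$ at infinity.
By Lemma \ref{existence}, $A$ is equivalent to $A_f$ with
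$f=|p|^2+\sum_{j=1}^kc_jG_{y_j}$, where $k$ is the energy. Hence $k=1$. \epf

\noindent This finishes the proof of Theorem \ref{main}.

\begin{remark}\rm The weaker assertion of \cite{es}, that one obtains a
connected component, does not depend on how the holonomy condition is
formulated. Let ${\mathscr N}\subset\cb$ be any five-manifold of rapidly
decaying classes which contains the collar $\Psi(M_V\times(0,+\infty))$.
The collar is closed in ${\mathscr N}$, by the closedness of $\Psi$ and
Lemma \ref{slow}. It is open by invariance of domain. So it is a component of
${\mathscr N}$.
\end{remark}

\section{Conclusion}

The admissible unit energy anti-instantons with trivial holonomy over a
multi-Taub--NUT space are parameterized by $M_V\times(0,+\infty)$, and the
closure of this family is $(M_V\times\C)/S^1$. Lemma \ref{existence} also gives
admissible solutions of every higher integer energy, recovering
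\cite[Theorem 4.3]{es}. The added centers decay too slowly to be admissible.
It would be interesting to know whether they are the only unit energy
anti-instantons with trivial holonomy which fail to decay rapidly.

\end{document}
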